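\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\qbinom}[2]{{\left[\begin{smallmatrix}#1\\#2\end{smallmatrix}\right]_q}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PG}{PG}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\rank}{rank}

\title[Unipotent Specht modules]{The elementary divisors of the unipotent Specht modules of the finite general linear groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{elementary divisors, Smith normal form, Gram matrix, Specht module, Weyl module, $q$-Schur algebra, Jantzen filtration}
\subjclass[2020]{20C33, 20C08, 20G43, 15A21}

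\begin{document}

\begin{abstract}
We show that, away from the defining characteristic, a unipotent Specht module of $\GL(n,q)$ is an orthogonal sum of weight spaces of a Weyl module for the $q$-Schur algebra. This answers a question of Andrews. We also show that the multiplicity of each $\ell$-elementary divisor is given by a polynomial in $q$ which is determined by the $\ell$-adic valuations of the $q$-integers, and we compute the elementary divisors for hooks and for two-part partitions.
\end{abstract}
\maketitle

\section{Introduction}
The {\it unipotent Specht module} $S_\lambda$ of $\GL(n,q)$, introduced by James \cite{James}, is a submodule of the permutation module on flags of type $\lambda$. It inherits a form from the permutation module, and by its {\it elementary divisors} we mean those of a Gram matrix of this form. Let $\ell$ be a prime different from the characteristic $p$ of $\Fq$. The rank of the Gram matrix modulo $\ell$ is the dimension of the simple module $D_\lambda$. The multiplicities of $\ell,\ell^2,\ldots$ as elementary divisors are the dimensions of the remaining layers of the Jantzen filtration. Gow \cite{Gow} found these multiplicities for the Steinberg module. For the symmetric groups, two-part partitions were treated by K\"unzer and Nebe \cite{KN}, and for their Hecke algebras, hooks were treated by K\"unzer and Mathas \cite{KM}.

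For general $\lambda$, Brundan, Dipper and Kleshchev \cite{BDK} expressed $\dim D_\lambda$ in terms of the weight multiplicities of a simple module for the $q$-Schur algebra. Andrews, who recently constructed an explicit basis of $S_\lambda$, has asked whether the connection extends to the forms themselves \cite[\S14]{Andrews}. His first question is whether the form on the vectors fixed by the unitriangular group is, up to a unit, the form of the Specht module of the Hecke algebra. His second is whether, weight by weight, the elementary divisors agree at every maximal ideal with those of the contravariant form on the Weyl module.

In this paper we answer both questions affirmatively. We use James's construction and labelling of the modules, and we take the weight spaces to be the spaces of degenerate Whittaker vectors. We prove that, once $p$ is inverted and a $p$-th root of unity is adjoined, there is an isometry
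\begin{equation}\label{main}
S_\lambda\;\cong\;\bigoplus_{\alpha}\ \Delta(\lambda')_\alpha^{\,\oplus N_\alpha},
\end{equation}
where the form on each summand is scaled by a power of $q$ (Theorem~\ref{isometry}). Here $\alpha$ runs over the compositions of $n$, the lattice $\Delta(\lambda')_\alpha$ is a weight space of the Weyl module, and $N_\alpha$ is the product of the numbers $q^i-1$ over those $i$ in $\{1,\ldots,n-1\}$ which are not partial sums of $\alpha$.

We then ask how the answer depends on $q$. The Gram matrices on the right of \eqref{main} are not in general diagonalizable over the ring of integral Laurent polynomials \cite{KM}, so one cannot simply specialize a generic Smith form. Nevertheless, we prove that their $\ell$-elementary divisors depend only on the least $e$ for which $\ell$ divides $1+q+\cdots+q^{e-1}$, and on the $\ell$-adic valuation of that sum (Theorem~\ref{rigid}). If $q\equiv1\pmod\ell$, or $q\equiv 1\pmod 4$ when $\ell=2$, they are those of the classical Weyl module of $\GL_n$ over $\ZZ$. Thus the problem for general $\lambda$ contains that of finding the Jantzen filtrations of the Weyl modules of $\GL_n$, and we do not claim a closed formula in that generality. We do give formulas for hooks, at all primes including $p$, and for two-part partitions, at all primes $\ell\ne p$.

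The lattices are defined in \S\ref{lattices}, and the lemmas on weight spaces are proved in \S\ref{weights}. Two of these lemmas are versions of known results. Lemma~\ref{idem} is the theory of derivatives \cite{Zel} written in terms of idempotents. Lemma~\ref{onto} is an integral form of a theorem of Takeuchi \cite{Tak}; see also \cite{BDK,CPS}. We give direct proofs, since we have to keep track of the forms. The isometry is proved in \S\ref{schur}, and the dependence on $q$ is studied in \S\ref{dependence}. The idea used there, of changing the parameter of a Hecke algebra by multiplying its generators by units of a commutative subalgebra, goes back to Lusztig \cite{Lus}. It also underlies the isomorphisms of Brundan and Kleshchev \cite{BK} and their deformations by Hu and Mathas \cite{HM}. The last two sections contain the computations for hooks and for two-part partitions.

\section{The lattices and their forms}\label{lattices}
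Let $W$ be the symmetric group of degree $n$, with simple reflections $s_i$ and length function $l$. All compositions are compositions of $n$ with positive parts. For a composition $\alpha$, let $W_\alpha$ be the Young subgroup, $w_\alpha$ its longest element and $l_\alpha=l(w_\alpha)$. Let $\mathcal D_\alpha$ be the set of shortest representatives of the cosets $W_\alpha w$. We set
\[
J(\alpha)=\{i\mid s_i\in W_\alpha\},\qquad N_\alpha=\prod_{i\in J(\alpha)}(q^i-1).
\]
For $d\in\ZZ$ we write $[d]=[d]_q=(q^d-1)/(q-1)$, with $[d]_1=d$, and for $d\geq0$ we write $[d]!=[1][2]\cdots[d]$.

\subsection{Weyl modules}
In this subsection $q$ may be any positive integer. Let $H=H(q)$ be the Hecke algebra of $W$ over $\ZZ[1/q]$, with basis $T_w$ and generators $T_i=T_{s_i}$ satisfying $(T_i-q)(T_i+1)=0$. Let $*$ be the anti-automorphism $T_w\mapsto T_{w^{-1}}$, and put
\[
x_\alpha=\sum_{w\in W_\alpha}T_w,\qquad y_\alpha=\sum_{w\in W_\alpha}(-q)^{-l(w)}T_w .
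\]
We need the following standard facts \cite{DJ1}.

\begin{lemma}\label{hecke}\hfil
\begin{enumerate}
\item[(i)] The modules $x_\alpha H$ and $y_\alpha H$ are induced from the characters $T_i\mapsto q$ and $T_i\mapsto-1$ of the parabolic subalgebra. They have bases $x_\alpha T_d$ and $y_\alpha T_d$, for $d\in\mathcal D_\alpha$.
\item[(ii)] The space $\Hom_H(y_\beta H,y_\alpha H)$ has a basis indexed by the double cosets $W_\alpha dW_\beta$. The basis element for $W_\alpha dW_\beta$ sends $y_\beta$ to the sum of the $(-q)^{-l(w)}T_w$ over that double coset.
\item[(iii)] The algebra $\QQ\otimes H$ is split semisimple, with simple modules $\Sigma^\mu$ indexed by partitions, and $\Sigma^\mu$ occurs once in $\QQ\otimes x_\mu H$. If $\lambda$ is a rearrangement of $\mu'$, then $\Sigma^{\mu'}$ is the only common constituent of $\QQ\otimes y_\mu H$ and $\QQ\otimes x_\lambda H$, and it occurs once in each.
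\end{enumerate}
\end{lemma}

The $q$-Schur algebra is the endomorphism algebra of $\bigoplus_\alpha x_\alpha H$. (Allowing zero parts would only repeat summands.) Its anti-involution sends $\phi\colon x_\beta H\to x_\alpha H$ to the map $\phi^*\colon x_\alpha H\to x_\beta H$ with $\phi^*(x_\alpha)=\phi(x_\beta)^*$.

Let $\mu$ be a partition. The $\alpha$-weight space $\Delta(\mu)_\alpha$ of the Weyl module \cite{DJ2} is the quotient of $\Hom_H(x_\mu H,x_\alpha H)$ by the maps which vanish on the constituent $\Sigma^\mu$. It is a free $\ZZ[1/q]$-module. The contravariant form $(\phi,\phi')$ is the scalar by which $\phi^*\phi'$ acts on $\Sigma^\mu$. We denote by $\Gamma_{\mu,\alpha}(q)$ a Gram matrix of this form on $\Delta(\mu)_\alpha$. It is nonsingular, and for $q=1$ it is the Gram matrix of a weight space of the classical Weyl module.

The automorphism $T_i\mapsto q-1-T_i$ of $H$ commutes with $*$, sends $x_\alpha$ to $q^{l_\alpha}y_\alpha$, and interchanges $\Sigma^\mu$ and $\Sigma^{\mu'}$. So we may replace $x$ by $y$ and $\Sigma^\mu$ by $\Sigma^{\mu'}$ throughout the definitions of $\phi^*$, of $\Delta(\mu)_\alpha$ and of its form. The only effect is to multiply the form by $q^{l_\alpha-l_\mu}$.

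\subsection{Specht modules}
Now let $q$ be a power of the prime $p$ and let $G=\GL(n,q)$. Let $B$ and $U$ be the upper triangular and upper unitriangular subgroups. We identify $W$ with the group of permutation matrices and put $P_\alpha=BW_\alpha B$. Let $\zeta$ be a primitive complex $p$-th root of unity, $\OO=\ZZ[1/p,\zeta]$ and $K=\QQ(\zeta)$. Fix a nontrivial additive character $\theta$ of $\Fq$. For $u\in U$ set
\[
\psi_\alpha(u)=\theta\Big(\sum_{i\in J(\alpha)}u_{i,i+1}\Big),
\qquad\text{and let}\qquad
\eps_\alpha=\frac1{|U|}\sum_{u\in U}\overline{\psi_\alpha(u)}\,u .
\]
Then $\eps_\alpha$ is an idempotent of $\OO G$. We call $\eps_\alpha X$ the {\it $\alpha$-weight space} of an $\OO G$-module $X$.

For a composition $\lambda$, let $M_\lambda=\OO[G/P_\lambda]$, with the Hermitian form $\langle\,,\rangle$ for which the cosets are orthonormal. If $\mu$ is the partition such that $\lambda$ is a rearrangement of $\mu'$, the Specht module is
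\[
S_\lambda=\OO G\,\eps_\mu M_\lambda .
\]
A prime $\ell\neq p$ is unramified in $\OO$, so elementary divisors at a maximal ideal above $\ell$ are powers of $\ell$. We shall see that $S_\lambda$ has a basis whose Gram matrix is rational, so the choice of this ideal does not matter.

\section{General results on weight spaces}\label{weights}

\begin{lemma}\label{idem}
The identity of $\OO G$ is a sum of pairwise orthogonal idempotents, consisting of $N_\alpha$ conjugates $g\eps_\alpha g^{-1}$, with $g\in G$, for each composition $\alpha$.
\end{lemma}
\begin{proof}
For $1\le i<n$, let $C_i\cong\Fq^i$ be the group of elements of $U$ which differ from the identity only in column $i+1$. Let $E_i^0$ and $E_i^1$ be the idempotents of $\OO C_i$ belonging to the trivial character and to $u\mapsto\theta(u_{i,i+1})$. Then $\eps_\alpha=E_{n-1}^{\delta_{n-1}}\cdots E_1^{\delta_1}$, where $\delta$ is the characteristic function of $J(\alpha)$.

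Let $G_i=\GL(i,q)$, embedded in the upper left corner. It permutes the $q^i-1$ nontrivial characters of $C_i$ transitively. Hence
\[
1=E_i^0+\sum_g gE_i^1g^{-1}
\]
is a sum of orthogonal idempotents, where $g$ runs over $q^i-1$ suitable elements of $G_i$. If $j>i$, then an element of $G_iC_i$ lies in $G_j$ and has the same $j$-th row as the identity matrix. It therefore centralizes $E_j^0$ and $E_j^1$. So for $E=E_{n-1}^{\delta_{n-1}}\cdots E_{i+1}^{\delta_{i+1}}$ we have the orthogonal decomposition
\[
E=EE_i^0+\sum_g g(EE_i^1)g^{-1}.
\]
The lemma follows on applying this for $i=n-1,\ldots,1$ in turn.
\end{proof}

Thus every $\OO G$-module $X$ is a direct sum of translates $g\eps_\alpha X$ of its weight spaces, with $N_\alpha$ translates for each $\alpha$. The decomposition is respected by submodules and by homomorphisms. It is orthogonal for every invariant Hermitian form, because the idempotents are self-adjoint.

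Let $M=\OO[G/B]$ and $H_\OO=\OO\otimes H$. The algebra $H_\OO$ acts on the right of $M$, with $gB\cdot T_w$ equal to the sum of the cosets contained in $gBwB$. This action commutes with $G$, and the adjoint of $T_w$ is $T_w^*$.

\begin{lemma}\label{whit}
There is an isomorphism of right $H_\OO$-modules $y_\alpha H_\OO\cong\eps_\alpha M$ under which the elements $y_\alpha T_d$, for $d\in\mathcal D_\alpha$, form an orthogonal basis with norms $q^{l_\alpha+l(d)}$. For these forms, the adjoint of $\phi\in\Hom_H(y_\beta H,y_\alpha H)$ is $q^{l_\alpha-l_\beta}\phi^*$.
\end{lemma}
\begin{proof}
The module $\eps_\alpha M$ is spanned by the vectors $\eps_\alpha wB$, for $w\in W$, which have disjoint supports. Such a vector is nonzero if and only if $\psi_\alpha$ is trivial on $U\cap wBw^{-1}$. This means that $l(s_iw)<l(w)$ for all $i\in J(\alpha)$, that is, $w=w_\alpha d$ with $d\in\mathcal D_\alpha$. For such $w$ put $b_{\alpha,d}=q^{l(w)}\eps_\alpha wB$. Its coefficient at $uwB$ is $\overline{\psi_\alpha(u)}$, so its norm is $q^{l(w)}$. Write $b_\alpha=b_{\alpha,1}$.

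The vector $b_\alpha T_d$ lies in $\eps_\alpha M$, is supported on $Bw_\alpha dB$, and has coefficient $1$ at $w_\alpha dB$. So it equals $b_{\alpha,d}$. If $i\in J(\alpha)$, then $b_\alpha T_i$ lies in $\eps_\alpha M$ and is supported on $P_\alpha$. So it is a multiple of $b_\alpha$, necessarily $qb_\alpha$ or $-b_\alpha$. The coefficients of $b_\alpha(1+T_i)$ at $w_\alpha B$ and $w_\alpha s_iB$ are equal, while those of $b_\alpha$ are $1$ and $0$. Hence $b_\alpha T_i=-b_\alpha$. By Lemma~\ref{hecke}(i), the map $y_\alpha h\mapsto b_\alpha h$ is the required isomorphism.

Let $\tau(h)$ be the coefficient of the identity in $h\in H$. This is a trace, and $\tau(T_wT_{w'}^*)=q^{l(w)}\delta_{w,w'}$. By checking on the basis we find that
\[
\langle y_\alpha h,y_\alpha h'\rangle=q^{l_\alpha}\tau(y_\alpha hh'^*)\qquad(h,h'\in H).
\]
By Lemma~\ref{hecke}(ii) we can write $\phi(y_\beta)=y_\alpha a=a'y_\beta$ with $a,a'\in H$. Then $\phi^*(y_\alpha h')=y_\beta a'^*h'$, and
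\[
\langle\phi(y_\beta h),y_\alpha h'\rangle=q^{l_\alpha}\tau(a'y_\beta hh'^*)
=q^{l_\alpha-l_\beta}\langle y_\beta h,\phi^*(y_\alpha h')\rangle.\qedhere
\]
\end{proof}

From now on we identify $\eps_\alpha M$ with $y_\alpha H_\OO$.

\begin{lemma}\label{onto}
Every $H_\OO$-homomorphism $\eps_\beta M\to\eps_\alpha M$ is left multiplication by an element of $\eps_\alpha\OO G\eps_\beta$.
\end{lemma}
\begin{proof}
Call a homomorphism {\it good} if it has this form. Linear combinations, composites and adjoints of good maps are good.

Suppose that $\gamma$ is a composition and that $d\in\mathcal D_\alpha$ sends each simple root indexed by $J(\gamma)$ to a simple root indexed by $J(\alpha)$. We claim that the map
\begin{equation}\label{pid}
y_\gamma H_\OO\to y_\alpha H_\OO,\qquad y_\gamma\mapsto y_\alpha T_d,
\end{equation}
is good. The element $w=w_\alpha dw_\gamma$ also sends each simple root indexed by $J(\gamma)$ to one indexed by $J(\alpha)$. So it carries each block of $\gamma$, preserving order, onto an interval inside a block of $\alpha$. Let $U_\gamma$ be the group of block diagonal elements of $U$ of type $\gamma$. For $u\in U_\gamma$ we then have $wuw^{-1}\in U$ and $\psi_\alpha(wuw^{-1})=\psi_\gamma(u)$. Since $b_\gamma=\sum_{u\in U_\gamma}\overline{\psi_\gamma(u)}\,uw_\gamma B$, we get
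\[
\eps_\alpha w\,b_\gamma=q^{l_\gamma}\eps_\alpha w_\alpha dB=q^{l_\gamma-l_\alpha-l(d)}\,b_\alpha T_d .
\]
This proves the claim.

Now let $d$ be the shortest element of a double coset $W_\alpha dW_\beta$. Then $d^{-1}W_\alpha d\cap W_\beta=W_\gamma$ for a composition $\gamma$ to which the claim applies. The claim, with $\beta$ and $1$ in place of $\alpha$ and $d$, also shows that $y_\gamma\mapsto y_\beta$ is good. By Lemma~\ref{whit}, the adjoint of this map is a unit times the inclusion $y_\beta H_\OO\subseteq y_\gamma H_\OO$, so the inclusion is good. Its composite with \eqref{pid} sends $y_\beta$ to
\[
y_\alpha T_d\sum_{v\in\mathcal D_\gamma\cap W_\beta}(-q)^{-l(v)}T_v
=(-q)^{l(d)}\sum_{w\in W_\alpha dW_\beta}(-q)^{-l(w)}T_w .
\]
By Lemma~\ref{hecke}(ii), these composites span the space of homomorphisms.
\end{proof}

\section{Reduction to the $q$-Schur algebra}\label{schur}

\begin{theorem}\label{isometry}
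Let $\mu$ be a partition of $n$ and let $\lambda$ be a rearrangement of $\mu'$.
\begin{enumerate}
\item[(i)] For each composition $\alpha$, the weight space $\eps_\alpha S_\lambda$ has an $\OO$-basis whose Gram matrix is a power of $q$ times $\Gamma_{\mu,\alpha}(q)$.
\item[(ii)] The module $S_\lambda$ is the orthogonal sum, over all $\alpha$, of $N_\alpha$ isometric copies of $\eps_\alpha S_\lambda$.
\item[(iii)] Let $\ell\ne p$, and let $m_{\alpha,i}$ be the multiplicity of $\ell^i$ as an $\ell$-adic elementary divisor of $\Gamma_{\mu,\alpha}(q)$. Then the multiplicity of $\ell^i$ as an elementary divisor of $S_\lambda$ is
\begin{equation}\label{mult}
\sum_\alpha m_{\alpha,i}\prod_{j\in J(\alpha)}(q^j-1).
\end{equation}
\end{enumerate}
\end{theorem}
\begin{proof}
Sending a coset of $P_\lambda$ to the sum of the cosets of $B$ inside it identifies $M_\lambda$ with $Mx_\lambda$. This multiplies the form by the constant $|P_\lambda:B|$, which does not affect adjoints. Thus $\eps_\mu M_\lambda=y_\mu H_\OO x_\lambda$. By Lemma~\ref{hecke}(iii) this module has rank one, and it lies in the constituent $\Sigma=K\otimes\Sigma^{\mu'}$ of $K\otimes y_\mu H$.

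On the other hand, $\eps_\mu M_\lambda$ is spanned by the vectors $\eps_\mu gP_\lambda$, one for each $U$-orbit on $G/P_\lambda$, and these have disjoint supports. So exactly one of them is nonzero. Call it $z$. Its norm in $M_\lambda$ is the reciprocal of the size of the orbit, hence a power of $q$.

By Lemma~\ref{onto},
\begin{equation}\label{wtspace}
\eps_\alpha S_\lambda=\eps_\alpha\OO G\eps_\mu z=\{\phi(z)\mid\phi\in\OO\otimes\Hom_H(y_\mu H,y_\alpha H)\}.
\end{equation}
As $\Sigma$ is simple, $\phi(z)=0$ if and only if $\phi$ vanishes on $\Sigma$. So $\phi\mapsto\phi(z)$ induces an isomorphism $\OO\otimes\Delta(\mu)_\alpha\cong\eps_\alpha S_\lambda$. For $\phi$ and $\phi'$ defined over $\ZZ[1/p]$, Lemma~\ref{whit} gives
\[
\langle\phi(z),\phi'(z)\rangle=q^{l_\alpha-l_\mu}\langle z,\phi^*\phi'(z)\rangle
=q^{l_\alpha-l_\mu}\langle z,z\rangle\,(\phi,\phi').
\]
This proves (i). Part (ii) follows from Lemma~\ref{idem}, and (iii) follows from (i) and (ii).
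\end{proof}

For $\alpha=(1^n)$, the weight space is the space of $U$-fixed vectors. By \eqref{wtspace} it is $H_\OO z\subseteq H_\OO x_\lambda$, which is the Specht module of \cite{DJ1}, written as a left module. The $U$-orbit sums in $M_\lambda$ are the standard basis vectors $T_dx_\lambda$ of $H_\OO x_\lambda$, and they are orthogonal with norms $q^{l(d)}$. So the form on the $U$-fixed vectors of $S_\lambda$ is the usual form on this Specht module.

\section{The dependence on $q$}\label{dependence}
Fix a prime $\ell$. For a positive integer $q$ prime to $\ell$, let $e=e(q)$ be the least positive integer such that $\ell\mid[e]_q$, and let $b=b(q)=v_\ell([e]_q)$. The pair $(e,b)$ equals $(\ell,1)$ precisely when $q\equiv1\pmod\ell$ and $\ell$ is odd, or $q\equiv1\pmod4$ and $\ell=2$.

\begin{theorem}\label{rigid}
Let $q$ and $q'$ be positive integers prime to $\ell$, with $e(q)=e(q')$ and $b(q)=b(q')$. Then $\Gamma_{\mu,\alpha}(q)$ and $\Gamma_{\mu,\alpha}(q')$ have the same $\ell$-adic elementary divisors, for all $\mu$ and $\alpha$. Consequently the multiplicity \eqref{mult} is the value at $q$ of an integer polynomial which depends only on $\lambda$, $i$, $\ell$, $e$ and $b$. If $(e,b)=(\ell,1)$, the numbers $m_{\alpha,i}$ are those of the classical Weyl module.
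\end{theorem}

We compare the two Hecke algebras by means of the seminormal form; see \cite{Ram}. Let $V$ be the $\QQ_\ell$-space with a basis $v_{\mathfrak t}$ indexed by all standard tableaux with $n$ boxes. Let $c_{\mathfrak t}(i)$ be the content of the box containing $i$, that is, its column number minus its row number. For every $q$ there is a faithful action of $\ZZ_\ell\otimes H(q)$ on $V$ given by
\begin{equation}\label{seminormal}
(T_i(q)+1)v_{\mathfrak t}=\frac{[d+1]_q}{[d]_q}\,(v_{\mathfrak t}+v_{s_i\mathfrak t}),
\qquad d=c_{\mathfrak t}(i+1)-c_{\mathfrak t}(i),
\end{equation}
where $v_{s_i\mathfrak t}=0$ if $s_i\mathfrak t$ is not standard. The tableaux of shape $\mu$ span the simple module labelled by $\mu$. The Jucys--Murphy elements $X_1=1$ and $X_{i+1}=q^{-1}T_iX_iT_i$ are units, and $X_iv_{\mathfrak t}=q^{c_{\mathfrak t}(i)}v_{\mathfrak t}$. For $q=1$, the elements $L_i=\sum_{j<i}(j\ i)$ satisfy $L_iv_{\mathfrak t}=c_{\mathfrak t}(i)v_{\mathfrak t}$. Let $A_q\subseteq\mathrm{End}(V)$ be the image of $\ZZ_\ell\otimes H(q)$.

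\begin{lemma}\label{same}
Under the hypotheses of Theorem~\ref{rigid}, we have $A_q=A_{q'}$, and $(T_i(q)+1)A_q=(T_i(q')+1)A_{q'}$ for all $i$.
\end{lemma}
\begin{proof}
Case (i). $(e,b)=(\ell,1)$. We may assume that $q'=1$. Let $c$ be the $\ell$-adic logarithm of $q$, and put
\[
h(X)=\sum_{j\ge0}\frac{c^jX^j}{(j+1)!}.
\]
We have $v_\ell(c)>1/(\ell-1)$ and $v_\ell((j+1)!)\le j/(\ell-1)$. So the nonconstant coefficients of $h$ lie in $\ell\ZZ_\ell$ and tend to zero. Also $[d]_q=d\,h(d)/h(1)$ for all $d\in\ZZ$. With $Z=L_{i+1}-L_i$, equation \eqref{seminormal} gives
\[
T_i(q)+1=(T_i(1)+1)\,h(Z+1)\,h(Z)^{-1}.
\]
The last two factors are units of $A_1$ congruent to $1$ modulo $\ell A_1$. Hence $A_q\subseteq A_1$ and $A_q+\ell A_1=A_1$. By Nakayama's lemma $A_q=A_1$, and the equality of the right ideals follows.

Case (ii). $(e,b)\neq(\ell,1)$. If $\ell$ is odd, then $e$ is the order of $q$ modulo $\ell$, and the closed subgroup of $\ZZ_\ell^\times$ generated by $q$ is the product of $1+\ell^b\ZZ_\ell$ with the group of $e$-th roots of unity. If $\ell=2$, then $b\ge2$ and this subgroup is $(1+2^{b+1}\ZZ_2)\cup(-1+2^b\ZZ_2^\times)$. In either case $q$ and $q'$ generate the same closed subgroup, whose image modulo $\ell^{b+2}$ has order divisible by $e\ell$. So $q'$ is an $\ell$-adic limit of powers $q^a$, with $a>0$ prime to $e\ell$.

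For such an $a$, let $g(X)=1+X+\cdots+X^{a-1}$. Then $g(q^d)$ is an $\ell$-adic unit for every $d\in\ZZ$. Indeed, if $q^d\equiv1\pmod\ell$ then $g(q^d)\equiv a$, and otherwise $q^{ad}\not\equiv1\pmod\ell$. Put $Z=X_{i+1}X_i^{-1}\in A_q$. The eigenvalues of $g(Z)$ are units, so $g(Z)$ is invertible in $A_q$ by the Cayley--Hamilton theorem. Since $[d]_{q^a}=[d]_q\,g(q^d)/g(q)$, equation \eqref{seminormal} gives
\[
T_i(q^a)+1=(T_i(q)+1)\,g(qZ)\,g(Z)^{-1}\in(T_i(q)+1)A_q .
\]
This right ideal is a finitely generated $\ZZ_\ell$-module, so it is closed. As $q^a$ tends to $q'$, the matrix $T_i(q^a)$ tends to $T_i(q')$. Therefore $T_i(q')+1\in(T_i(q)+1)A_q$ for all $i$, and in particular $A_{q'}\subseteq A_q$. Interchanging $q$ and $q'$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{rigid}]
An element $\sum c_wT_w$ of $A_q$ lies in $(T_i+1)A_q$ if and only if $c_w=c_{s_iw}$ for all $w$. Hence
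\[
x_\alpha A_q=\bigcap_{i\in J(\alpha)}(T_i(q)+1)A_q,
\]
where an empty intersection means $A_q$. By Lemma~\ref{same}, the algebra $A=A_q$ and its right ideals $I_\alpha=x_\alpha A_q$ are unchanged when $q$ is replaced by $q'$. So is the constituent $\Sigma^\mu$ of $\QQ_\ell\otimes I_\mu$. Consider the pairing
\[
\Hom_A(I_\alpha,I_\mu)\times\Hom_A(I_\mu,I_\alpha)\to\ZZ_\ell
\]
whose value is the scalar by which the composite acts on $\Sigma^\mu$. It is the same for $q$ and $q'$. The map $\phi\mapsto\phi^*$ is a bijection between the two factors, and $\ZZ_\ell\otimes\Delta(\mu)_\alpha$ is the quotient of the second factor by the radical. So the nonzero elementary divisors of the pairing are those of $\Gamma_{\mu,\alpha}(q)$, and also those of $\Gamma_{\mu,\alpha}(q')$. The remaining assertions follow from Theorem~\ref{isometry}(iii).
\end{proof}

\section{Hooks}\label{hooks}
In this section $q$ is again a power of $p$. Let $1\le k\le n-1$ and $m=n-k$. We take $\lambda=(1^k,m)$ and $\mu=(k+1,1^{m-1})$. Then $G/P_\lambda$ is the set of flags $V_1\subset\cdots\subset V_k$ in $\Fq^n$ with $\dim V_i=i$. We shall find the Smith normal form over $\ZZ$ of the lattice
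\[
\mathcal C=\ZZ[G/P_\lambda]\cap KS_\lambda .
\]
Fix a prime $\ell\ne p$. For a composition $\alpha$ with $r$ parts, let $a_1\le\cdots\le a_r$ be the numbers $v_\ell([\alpha_i])$ arranged in increasing order. If $r\geq 2$, put
\[
c_1=a_1+a_2-v_\ell([n]),\qquad c_j=a_{j+1}\quad(2\le j\le r-1).
\]

\begin{theorem}\label{hookthm}
We have $S_\lambda=\OO\otimes\mathcal C$, and the Gram determinant of $\mathcal C$ is prime to $p$. For $\ell\neq p$ the elementary divisors are as follows. Each composition $\alpha$ with $r$ parts and each $(m-1)$-subset $I$ of $\{1,\ldots,r-1\}$ contribute $N_\alpha$ elementary divisors of valuation
\[
v_\ell\left(\frac{[n]\,[k]!}{[\alpha_1]!\cdots[\alpha_r]!}\right)+\sum_{j\in I}c_j .
\]
\end{theorem}

For $m=1$ this is Gow's result on the Steinberg lattice \cite{Gow}. The terms with $\alpha=(1^n)$ give the elementary divisors for the Hecke algebra found in \cite{KM}. The proof occupies the next three subsections.

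\subsection{The weight spaces}
Write $x=x_\lambda$. Since $W_\lambda\subseteq\mathcal D_\mu$, the element $y_\mu x$ is a sum of distinct basis vectors of $y_\mu H$, so it generates $\eps_\mu M_\lambda$. By \eqref{wtspace} and Lemma~\ref{hecke}(i),
\begin{equation}\label{hookwt}
\eps_\alpha S_\lambda=\{\eta x\mid\eta\in y_\alpha H_\OO,\ \eta T_i=-\eta\text{ for }1\le i\le k\}.
\end{equation}

We identify the basis $y_\alpha T_d$ with the set of words $\mathbf u=u_1\cdots u_n$ in which the letter $i$ occurs $\alpha_i$ times, so that $l(d)$ is the number $\inv\mathbf u$ of inversions. Omitting the factor $q^{l_\alpha}$, we give $\mathbf u$ the norm $q^{\inv\mathbf u}$. The action is
\[
\mathbf uT_i=\begin{cases}-\mathbf u&\text{if }u_i=u_{i+1},\\
\mathbf us_i&\text{if }u_i<u_{i+1},\\
q\,\mathbf us_i+(q-1)\mathbf u&\text{if }u_i>u_{i+1}.\end{cases}
\]
For a vector $\beta$ of nonnegative integers, let $\eta_\beta=\sum(-q)^{-\inv\mathbf u}\mathbf u$, summed over the words with letter multiplicities $\beta$. The vectors $\eta$ in \eqref{hookwt} are spanned by the concatenations $\eta_\beta\mathbf c$, where $\mathbf c$ is a word of length $m-1$ and $\beta$ counts the remaining letters.

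For $I\subseteq\{1,\ldots,r\}$ with characteristic vector $1_I$, set
\[
\xi_I=\sum_{\mathbf c}\eta_{\alpha-1_I}\,\mathbf c,
\]
where $\mathbf c$ runs over the orderings of $I$. The element $x$ acts on the last $m$ letters of a word. It gives zero if two of these letters are equal. Otherwise it gives the sum of all their orderings, multiplied by $q$ to the power of the number of inversions among them. So $\eps_\alpha S_\lambda$ is spanned by the vectors $\eta_{\alpha-1_I}\mathbf c_Ix$, where $|I|=m-1$ and $\mathbf c_I$ is the increasing ordering of $I$.

Write $\alpha_{>j}=\sum_{i>j}\alpha_i$, and let $I_{>j}$ and $I_{<j}$ be the sets of elements of $I$ greater than and less than $j$. Separating the terms according to the letter $j$ in position $k+1$, we find that
\begin{equation}\label{koszul}
\begin{aligned}
\eta_{\alpha-1_I}\mathbf c_Ix
&=\sum_{j\notin I}(-q)^{-\alpha_{>j}+|I_{>j}|}\,q^{|I_{<j}|}\,\xi_{I\cup\{j\}}\\
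&=q^{m-1}\sum_{j\notin I}(-1)^{|I_{>j}|}(-q)^{-\alpha_{>j}}\,\xi_{I\cup\{j\}} .
\end{aligned}
\end{equation}

Next we compute norms. Put $t=1/q$. The vectors $\xi_I$ with $|I|=j$ have disjoint supports. In each word occurring in $\xi_I$ there are $\sum_{i\in I}\alpha_{>i}-\binom j2$ inversions between the first $n-j$ letters and the last $j$. Since the generating function of words by inversions is the Gaussian multinomial coefficient,
\[
\langle\xi_I,\xi_I\rangle=\kappa_j\prod_{i\in I}q^{\alpha_{>i}}[\alpha_i]_t,
\qquad \kappa_j=\frac{[j]_t!\,[n-j]_t!}{[\alpha_1]_t!\cdots[\alpha_r]_t!}.
\]

Let $Y$ be a free $\OO$-module with an orthogonal basis $f_1,\ldots,f_r$, where $f_i$ has norm $\omega_i=t^{\alpha_{>i}}[\alpha_i]_t$. The vector $f=f_1+\cdots+f_r$ has norm $\sum\omega_i=[n]_t$. We identify the increasing exterior product $f_I=\bigwedge_{i\in I}f_i$ with $\big(\prod_{i\in I}(-q)^{-\alpha_{>i}}\big)\xi_I$. The span of the $\xi_I$ with $|I|=j$ then becomes $\bigwedge^jY$, with $\kappa_j$ times its natural form, and \eqref{koszul} shows that
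\begin{equation}\label{wedge}
\eps_\alpha S_\lambda=\Big(\bigwedge\nolimits^{m-1}Y\Big)\wedge f .
\end{equation}
This is a direct summand of $\bigwedge^mY$. The latter is pure in $y_\alpha H_\OO$, because the $\xi_I$ have disjoint supports and unit coefficients. By Lemma~\ref{idem}, $S_\lambda$ is pure in $M_\lambda$.

\subsection{The $\ell$-elementary divisors}
The vectors $f_I\wedge f$, for the $(m-1)$-subsets $I$ of $\{2,\ldots,r\}$, form a basis of \eqref{wedge}. The projections of the $f_i$ orthogonal to $f$ have Gram matrix
\[
Q=\big(\omega_i\delta_{ij}-\omega_i\omega_j/[n]_t\big)_{1\le i,j\le r}.
\]
Let $Q_0$ be obtained from $Q$ by deleting the first row and column. To pass from the form of $M$ to that of $M_\lambda$ we divide by $[m]!$. So, up to a power of $q$, the Gram matrix of $\eps_\alpha S_\lambda$ is
\begin{equation}\label{hookgram}
\frac{[n]\,[k]!}{[\alpha_1]!\cdots[\alpha_r]!}\ \bigwedge\nolimits^{m-1}Q_0 .
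\end{equation}
The rows and columns of $Q$ sum to zero, so $Q$ and $Q_0$ have the same nonzero elementary divisors. (Here we allow negative exponents.)

Write $\omega_I=\prod_{i\in I}\omega_i$. The $j\times j$ minor of $Q$ with rows $I$ and columns $I'$ is
\[
\sum_{i\notin I}\frac{\omega_{I\cup\{i\}}}{[n]_t}\quad\text{if }I=I',
\qquad\quad
\pm\frac{\omega_{I\cup I'}}{[n]_t}\quad\text{if }|I\cup I'|=j+1,
\]
and it is zero otherwise. For $1\le j\le r-1$, the least valuation of such a minor is therefore $a_1+\cdots+a_{j+1}-v_\ell([n])$. Hence the elementary divisors of $Q_0$ have valuations $c_1,\ldots,c_{r-1}$. Those of $\bigwedge^{m-1}Q_0$ are their products, taken $m-1$ at a time. By \eqref{hookgram} and Theorem~\ref{isometry}(ii), the module $S_\lambda$ has the elementary divisors stated in Theorem~\ref{hookthm}.

\subsection{The $p$-elementary divisors}
The elements $\pi=x/[m]!$ and $\sigma=y_\mu/[k+1]_t!$ act on $\QQ[G/B]$ as orthogonal projections. Both preserve $\ZZ_{(p)}[G/B]$, since the $q$-integers are prime to $p$ and
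\[
\sigma=\frac1{[k+1]!}\sum_{w\in W_\mu}(-1)^{l(w)}q^{l_\mu-l(w)}T_w .
\]
By \eqref{hookwt}, the modules $KS_\lambda$ and $KM\sigma\pi$ have the same weight spaces, so they are equal. Thus $KS_\lambda$ is defined over $\QQ$. Since $S_\lambda$ is pure, it follows that $S_\lambda=\OO\otimes\mathcal C$.

We compute the singular values of the restriction of $\pi$ to the image of $\sigma$. Let $\pi'$ be the analogue of $\pi$ for the last $m-1$ positions. It commutes with $\sigma$, and $\pi=\pi'\pi$. So in the $\alpha$-weight space it is enough to consider the image of $\sigma\pi'$, which is spanned by the $f_I$ with $|I|=m-1$. For these $I$ we have $\xi_Ix=[m-1]!\,\eta_{\alpha-1_I}\mathbf c_Ix$, so \eqref{koszul} gives
\[
f_I\pi=\frac{1}{[m]_t}\,f_I\wedge f .
\]
Hence every nonzero singular value has square
\[
\rho=\frac{\kappa_m}{\kappa_{m-1}}\cdot\frac{[n]_t}{[m]_t^2}
=\frac{[n]_t}{[m]_t[k+1]_t}=\frac{[n]}{[m][k+1]} .
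\]
It follows that $\rho^{-1}\pi\sigma\pi$ is the orthogonal projection onto $\QQ\,\mathcal C$. As $\rho$ is a $p$-adic unit, this projection preserves $\ZZ_{(p)}[G/P_\lambda]$. So $\ZZ_{(p)}\otimes\mathcal C$ is an orthogonal summand of a unimodular lattice, and is itself unimodular. This completes the proof of Theorem~\ref{hookthm}.\qed

\subsection{An example}
For $n=4$ and $k=2$, the theorem gives the following diagonal entries.
\[
\begin{array}{|c|c|c|}
\hline
\text{parts of }\alpha&\text{sum of the }N_\alpha&\text{entries}\\
\hline
1,1,1,1&1&[2],\ [2][4],\ [2][4]\\
2,1,1&q^3+q^2+q-3&1,\ [2][4]\\
2,2&(q-1)(q^3-1)&[2]\\
3,1&(q^2-1)(q^3+q-2)&1\\
\hline
\end{array}
\]
Here $\mathcal C$ is the lattice of integral flows on the point-line incidence graph of $\PG(3,q)$. The product of the entries is $[2]^{q^4+q^2+1}[4]^{q^3+q^2+q-1}$. This agrees with the number of spanning trees obtained from the Laplacian eigenvalues of the graph.

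\section{Two-part partitions}\label{tworow}
Let $0\le k\le n/2$. We write $S_k$ for $S_{(n-k,k)}$ and put $\mu_k=(2^k,1^{n-2k})$. Fix $\ell\ne p$, let $e=e(q)$ as in \S\ref{dependence}, and let $F$ be a residue field of $\OO$ of characteristic $\ell$. By the {\it digits} of a nonnegative integer $u$ we mean the numbers $u_i$ in the expansion
\[
u=u_0+e(u_1+u_2\ell+u_3\ell^2+\cdots),\qquad 0\le u_0<e,\quad 0\le u_i<\ell\ \ (i\geq1).
\]
For $0\le i\le j\le n/2$, put $d_{ji}=1$ if every nonzero digit of $j-i$ equals the corresponding digit of $n-2i+1$, and put $d_{ji}=0$ otherwise. We use two known results. The first is due to James \cite[\S20]{James}. The second is the two-column case of the $q$-analogue of the Jantzen sum formula, due to James and Mathas \cite{JM}.

\begin{lemma}\label{known}\hfil
\begin{enumerate}
\item[(i)] There are pairwise nonisomorphic simple $FG$-modules $D_i$, for $0\le i\le n/2$, such that the composition factors of $F\otimes S_j$ are the $D_i$ with $i\le j$ and $d_{ji}=1$, each occurring once.
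\item[(ii)] For every composition $\alpha$,
\[
v_\ell(\det\Gamma_{\mu_k,\alpha}(q))=\sum_{j=0}^{k-1}v_\ell\left(\frac{[n-k-j+1]}{[k-j]}\right)\rank\Delta(\mu_j)_\alpha .
\]
\end{enumerate}
\end{lemma}

The dimensions of the $D_i$ are determined by the unitriangular system
\[
\sum_{i\le j}d_{ji}\dim D_i=\qbinom nj-\qbinom n{j-1}.
\]

\begin{theorem}\label{twothm}
The $\ell$-elementary divisors of $S_k$ are as follows. Each $i\le k$ with $d_{ki}=1$ contributes $\dim D_i$ elementary divisors of valuation
\begin{equation}\label{level}
\sum_{j=i}^{k-1}d_{ji}\;v_\ell\left(\frac{[n-k-j+1]}{[k-j]}\right).
\end{equation}
\end{theorem}
\begin{proof}
As in \cite{KN} and \cite[\S3]{DS}, we realize the multiplicities as dimensions of subquotients. Let $R=\ZZ_{(\ell)}[\zeta]$ and $S=R\otimes_\OO S_k$. For $a\geq0$ put
\[
S^a=\{s\in S\mid\langle s,S\rangle\subseteq\ell^aR\},
\]
and let $\overline{S^a}$ be its image in $F\otimes S_k$. These images form a descending chain of $FG$-submodules, and the multiplicity of $\ell^a$ is $\dim\overline{S^a}/\overline{S^{a+1}}$. Since $\eps_\alpha$ is self-adjoint, $\eps_\alpha S^a$ is the corresponding submodule for the form on $\eps_\alpha S$. By Theorem~\ref{isometry}(i) and Lemma~\ref{known}(ii),
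\begin{equation}\label{sumformula}
\sum_{a>0}\dim\eps_\alpha\overline{S^a}
=\sum_{j=0}^{k-1}v_\ell\left(\frac{[n-k-j+1]}{[k-j]}\right)\dim\eps_\alpha(F\otimes S_j).
\end{equation}

The function $\alpha\mapsto\dim\eps_\alpha X$ is additive on exact sequences of $FG$-modules $X$. The functions belonging to the modules $F\otimes S_j$ are linearly independent, because $\Delta(\mu_j)_{\mu_i}$ has rank $1$ for $i=j$ and rank $0$ for $i>j$. By Lemma~\ref{known}(i), the functions belonging to the $D_i$ are also linearly independent. So we may compare the coefficients of $D_i$ on the two sides of \eqref{sumformula}. This shows that $\sum_{a>0}[\overline{S^a}:D_i]$ is equal to \eqref{level}. If $d_{ki}=1$, then $D_i$ occurs in exactly one layer $\overline{S^a}/\overline{S^{a+1}}$, and the sum is this value of $a$.
\end{proof}

\end{document}
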